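\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{Universality of the Eggbox Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which free energies and temperature-dependent overlap distributions $P_\beta(q)$, nonnegative or symmetric, can occur together in an Ising system. Apart from a regularity condition in $\beta$, the only constraint is one inequality between the entropy and the largest overlap. Every allowed pair is realized, at all temperatures at once, by an Eggbox Ising model with degenerate minima whose number grows arbitrarily slowly. For many replicas, the limits of eggbox models with subexponentially many patterns are characterized by Bell inequalities. All ultrametric systems satisfy them, including the Sherrington--Kirkpatrick model, while an explicit three-state system does not. Following a Lipschitz family $P_\beta$ to accuracy $\eta$ takes $\exp[\Theta(\eta^{-2})]$ well-separated patterns in the worst case.
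\end{abstract}
\maketitle

\section{Introduction}

The equilibrium behavior of a spin glass is usually summarized by two functions of the inverse temperature $\beta$: the free energy, and the distribution $P_\beta(q)$ of the overlap of two replicas \cite{Parisi}. Both are hard to compute from a given set of couplings. Shen, Xu and Nussinov \cite{SXN} proposed to start from the landscape instead. In their Eggbox Ising model, the energy is set by Hamming distances to a list of patterns. They arranged the patterns to produce $k$-step replica symmetry breaking (RSB) for every $k$, argued that uneven arrangements give any overlap distribution, and exhibited potentials with first-order transitions.

That construction fixes the overlaps at zero temperature, and heating merely rescales them. Other designs likewise control the overlaps at one value of the parameters \cite{BK,ALdepth,GB}, or control the free energy without the overlaps \cite{KQ,HLT}. Here we ask for one temperature-independent landscape with a prescribed free energy \emph{and} a prescribed $P_\beta$ at \emph{every} $\beta$. For nonnegative or symmetric overlaps we find necessary and sufficient conditions, and they are the same for eggbox models as for arbitrary Ising Hamiltonians.

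We first state this result (Theorem~\ref{thm:main}) and construct the patterns. We then derive the constraint from the density of states and complete the proof. Next we treat many replicas at several temperatures (Theorem~\ref{thm:bell}) and count the patterns required (Theorem~\ref{thm:cost}). Related models are discussed at the end.

\section{Model Description}

An \emph{Ising system} is any sequence of functions $H_N:\{-1,+1\}^N\to\mathbb R$, possibly random, that do not depend on $\beta$. Let $G_\beta=e^{-\beta H_N}/Z_N(\beta)$ be the Gibbs measure, and put $\phi_N=N^{-1}\ln Z_N$. The system has \emph{pressure} $\phi$ if $\phi_N(\beta)$ converges in probability to a finite nonrandom $\phi(\beta)$ for every $\beta>0$. Its free energy per spin is then $-\phi/\beta$. Replicas are samples from the Gibbs measure, independent given the disorder. The \emph{overlap distribution} $P_\beta$ is the weak limit of the disorder-averaged law of $q=\sigma\cdot\sigma'/N$ for two replicas $\sigma,\sigma'$.

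Two properties hold automatically. First, $\phi_N$ is convex, and the entropy per spin $\phi_N-\beta\phi_N'$ lies in $[0,\ln2]$. The latter says that $\phi_N/\beta$ is nonincreasing and $(\phi_N-\ln 2)/\beta$ is nondecreasing, so it survives the limit. Hence
\[
s(\beta)=\phi(\beta)-\beta\phi'(\beta^+)
\]
is nonincreasing and right-continuous, with values in $[0,\ln 2]$. Since $(\phi/\beta)'=-s/\beta^2$, the ratio $\phi/\beta$ has a finite limit as $\beta\to\infty$. We choose the origin of energy so that this limit is zero. Then
\begin{equation}\label{eq:phi}
\phi(\beta)=\beta\int_\beta^\infty \frac{s(b)}{b^2}\,db .
\end{equation}
We call $\phi$ \emph{admissible} if it has this form for some nonincreasing, right-continuous $s$ with values in $[0,\ln2]$.

Second, the law of $q$ is continuous in $\beta$ at finite $N$. Thus $\beta\mapsto P_\beta$ is of \emph{Baire class one}, meaning that it is a pointwise limit of weakly continuous families. Every piecewise continuous family is of this class.

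The entropy of one spin with mean $x$ is
\[
S(x)=-\frac{1+x}{2}\ln\frac{1+x}{2}-\frac{1-x}{2}\ln\frac{1-x}{2}.
\]
For admissible $\phi$, define $m(\beta)\in[0,1]$ by
\begin{equation}\label{eq:m}
S(m(\beta))=s(\beta).
\end{equation}
The function $m$ is nondecreasing and right-continuous.

The Eggbox Ising model \cite{SXN} has the energy
\begin{equation}\label{eq:egg}
E(\sigma)=\min_{1\le\alpha\le M}\big[\epsilon_\alpha+V(d(\sigma,\xi^\alpha))\big],
\end{equation}
where $d$ is the Hamming distance. The patterns $\xi^\alpha$, their energies $\epsilon_\alpha$ and the potential $V$ may depend on $N$, but not on $\beta$.

We say that given limiting data have \emph{sparse realizations} if the following holds for every sequence $\omega_N\to\infty$. The data are realized by eggbox systems with $V$ strictly increasing, $V(0)=0$ and $M\le\omega_N$ for large $N$, in each of two forms:
\begin{itemize}
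\item \emph{degenerate}: all $\epsilon_\alpha=0$;
\item \emph{separated}: $0\le\epsilon_\alpha\le\omega_N$, and distinct patterns are at distance at least $N/\omega_N$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\phi$ be admissible. Let $(P_\beta)_{\beta>0}$ be probability laws on $[-1,1]$, either all supported in $[0,1]$ or all symmetric. The following are equivalent.
\begin{enumerate}
\item[(i)] Some Ising system has pressure $\phi$ and overlap distribution $P_\beta$ for every $\beta>0$.
\item[(ii)] The family $P_\beta$ is of Baire class one, and for every $\beta>0$,
\begin{equation}\label{eq:ceiling}
\operatorname{supp}P_\beta\subset[-m(\beta)^2,\,m(\beta)^2].
\end{equation}
\item[(iii)] The pair $(\phi,P)$ has sparse realizations without disorder.
\end{enumerate}
\end{theorem}

If $q_{\max}$ is the largest $|q|$ in the support, condition (\ref{eq:ceiling}) reads $s\le S(\sqrt{q_{\max}})$. The symmetric case covers every Hamiltonian that is invariant under a global spin flip, on any lattice or graph, for which the limits exist.

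\section{From $k$-RSB to Arbitrary RSB Structure}

\subsection{Finitely Many Patterns}

Reference~\cite{SXN} finds the equilibrium distance from a pattern by balancing $V$ against the binomial entropy. We invert that calculation. Call $\mu:(0,\infty)\to(0,1)$ \emph{regular} if it is continuous, strictly increasing, and equal to $\tanh(\beta/2)$ for all sufficiently small and all sufficiently large $\beta$. Put $u=(1-\mu)/2$, let $u^{-1}$ be the inverse function, and write $h(x)=S(1-2x)$. Define
\begin{equation}\label{eq:v}
V(d)=Nv(d/N),\qquad v(0)=0,\qquad
v'(x)=\begin{cases}h'(x)/u^{-1}(x),&0<x<\frac12,\\ 1,&\frac12\le x\le1.\end{cases}
\end{equation}
Near $0$ and $\frac12$ we have $u^{-1}(x)=\ln\frac{1-x}{x}=h'(x)$, so $v'$ is continuous and positive on $[0,1]$. The choice $\mu=\tanh(\beta/2)$ gives $V(d)=d$.

A single pattern has the Gibbs measure
\[
\rho_\alpha(\sigma)=\frac{e^{-\beta V(d(\sigma,\xi^\alpha))}}{z_N},\qquad z_N=\sum_{d=0}^N\binom Nd e^{-\beta Nv(d/N)} .
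\]
The derivative of $h-\beta v$ is $h'(x)[1-\beta/u^{-1}(x)]$ on $(0,\frac12)$ and is negative on $[\frac12,1)$. Its unique maximizer is therefore $u(\beta)$. By Stirling's formula, $d/N\to u(\beta)$ in $\rho_\alpha$-probability and
\[
N^{-1}\ln z_N\to\phi^\mu(\beta):=\max_x\,[h(x)-\beta v(x)].
\]
Both limits are uniform for $\beta$ in compact subsets of $(0,\infty)$. Since $(\phi^\mu)'=-v(u)$, the entropy is $h(u)=S(\mu)$. As $0\le\phi^\mu\le\ln 2$, the pressure $\phi^\mu$ is given by Eq.~(\ref{eq:phi}) with $s=S(\mu)$.

Now fix $M$ and the numbers $\epsilon_\alpha$, and take patterns with
\begin{equation}\label{eq:gamma}
\xi^\alpha\cdot\xi^\gamma/N\to\Gamma_{\alpha\gamma},\qquad \Gamma_{\alpha\gamma}<1\quad(\alpha\ne\gamma).
\end{equation}
We consider two models with the potential (\ref{eq:v}), and attach a function $\lambda(\beta)$ to each.
\begin{enumerate}
\item[(a)] Use Eq.~(\ref{eq:egg}) as it stands, and set $\lambda(\beta)=\beta$.
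\item[(b)] Assume $\epsilon_\alpha\in\{0,\dots,K\}$ and fix $L\ge K$. Replace $\xi^\alpha$ by the cluster of all configurations obtained by flipping exactly $r_\alpha=K-\epsilon_\alpha$ of its first $L$ spins. Give all the new patterns energy zero, and set $\lambda(\beta)=\ln\frac{1-u(\beta)}{u(\beta)}$.
\end{enumerate}
Model (a) will give the separated form, and model (b) the degenerate form.

\begin{proposition}\label{prop:finite}
Both models have pressure $\phi^\mu$. The overlaps $(q_{ij})_{i<j}$ of replicas at $\beta_1,\dots,\beta_k$ converge in law to
\begin{equation}\label{eq:limit}
\mu(\beta_i)\mu(\beta_j)\,\Gamma_{\alpha_i\alpha_j},
\end{equation}
where the labels $\alpha_i$ are independent, with probabilities $w_\alpha(\beta_i)\propto e^{-\lambda(\beta_i)\epsilon_\alpha}$. The limit is $N\to\infty$, followed in model (b) by $L\to\infty$. It is uniform on compact sets of inverse temperatures.
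\end{proposition}

\begin{proof}
In both models $E$ differs from $\min_\alpha V(d(\sigma,\xi^\alpha))$ by a bounded amount. So $Z_N/z_N$ is bounded above and below, and the pressure is $\phi^\mu$.

Under $\rho_\alpha$, conditionally on $d=d(\sigma,\xi^\alpha)$, the flipped sites form a uniform subset of size $d$. For any fixed configuration $\sigma'$, the variable $\sigma\cdot\sigma'/N$ then has mean $(1-2d/N)\,\xi^\alpha\cdot\sigma'/N$ and variance at most $4/N$. Hence
\begin{equation}\label{eq:lln}
\frac{\sigma\cdot\sigma'}{N}-\mu(\beta)\frac{\xi^\alpha\cdot\sigma'}{N}\to0
\end{equation}
in probability, uniformly in $\sigma'$. Taking $\sigma'=\xi^\gamma$ gives
\[
N^{-1}\big[d(\sigma,\xi^\gamma)-d(\sigma,\xi^\alpha)\big]\to\mu(\beta)(1-\Gamma_{\alpha\gamma})/2>0\qquad(\gamma\neq\alpha).
\]
Let $U_\alpha$ be the set on which pattern or cluster $\alpha$ attains the minimum in $E$, with ties broken by index. Since $\min v'>0$, we obtain $\rho_\alpha(U_\alpha)\to1$. Write
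\[
e^{-\beta E}=z_N\sum_\alpha f_\alpha\rho_\alpha,\qquad
f_\alpha(\sigma)=\mathbf 1_{U_\alpha}(\sigma)\,e^{\beta[V(d(\sigma,\xi^\alpha))-E(\sigma)]}.
\]
In model (a), $f_\alpha=\mathbf 1_{U_\alpha}e^{-\beta\epsilon_\alpha}$.

In model (b), let $X$ count the first $L$ sites at which $\sigma$ and $\xi^\alpha$ differ. The distance from $\sigma$ to the cluster is $d-X+|X-r_\alpha|$. This is at least $d-r_\alpha$, with equality when $X\ge r_\alpha$. As $N\to\infty$, $X$ becomes binomial with parameters $L$ and $u(\beta)$, so $X\ge r_\alpha$ has probability tending to one as $L\to\infty$. Thus $f_\alpha\to e^{\beta v'(u)r_\alpha}=e^{\lambda(K-\epsilon_\alpha)}$ in $\rho_\alpha$-probability.

In both cases $f_\alpha$ is bounded independently of $N$ and $L$, so it converges in $L^1(\rho_\alpha)$. Therefore $G_\beta-\sum_\alpha w_\alpha\rho_\alpha\to0$ in total variation. Applying Eq.~(\ref{eq:lln}) to each replica of a pair gives Eq.~(\ref{eq:limit}). Every estimate used is uniform on compact sets of $\beta$.
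\end{proof}

In model (a) with equal energies $\epsilon_\alpha$, the weights do not depend on $\beta$. This is why the hierarchical patterns of Ref.~\cite{SXN} give one distribution rescaled by $\mu(\beta)^2$. To change its shape, different patterns must dominate at different temperatures.

\subsection{Temperature-Dependent Weights}

We let energy compete with multiplicity, as in level-crossing models of temperature chaos \cite{KM,MZ}. The multiplicities are chosen so that the weights become Bernstein polynomials.

Let $\mathcal X$ be the set of measurable functions $y:[0,1]\to[-1,1]$, with inner product $\langle y,y'\rangle=\int_0^1yy'$. A \emph{table} is an array $y_{\ell j}\in\mathcal X$ with rows $0\le\ell\le K$ and columns $1\le j\le J$. We turn it into patterns as follows.
\begin{enumerate}
\item For each entry $(\ell,j)$, create $\binom K\ell$ labels $\alpha$, each with $\epsilon_\alpha=\ell$ and $y_\alpha=y_{\ell j}$. There are $M=J2^K$ labels.
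\item Define a random vector $\zeta\in\{-1,+1\}^M$: draw $x$ uniformly from $[0,1]$, then draw independent signs $\zeta_\alpha$ with means $(1-1/J)\,y_\alpha(x)$.
\item Choose the $N$ vectors $(\xi^\alpha_i)_{\alpha\le M}$, one for each site $i$, deterministically so that their frequencies converge to the law of $\zeta$.
\end{enumerate}
Then Eq.~(\ref{eq:gamma}) holds with $\Gamma_{\alpha\gamma}=(1-1/J)^2\langle y_\alpha,y_\gamma\rangle$ for $\alpha\ne\gamma$.

Put $t(\beta)=1/(1+e^{\lambda(\beta)})$, which is continuous and strictly decreasing in both models. A \emph{reading} of the table at $\beta$ is the entry $Y=y_{\ell j}$, where $\ell$ is binomial with parameters $K$ and $t(\beta)$, and $j$ is uniform and independent of $\ell$.

\begin{lemma}\label{lem:table}
For these patterns, the functions $Y_i=y_{\alpha_i}$ are independent readings at $\beta_i$, and $\Ex\,|\Gamma_{\alpha_i\alpha_j}-\langle Y_i,Y_j\rangle|\le 3/J$ for $i\ne j$.
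\end{lemma}

\begin{proof}
A label in row $\ell$ has weight $t^\ell(1-t)^{K-\ell}/J$, which proves the first claim. The error is at most $2/J$ when $\alpha_i\neq\alpha_j$. It is at most $1$ when $\alpha_i=\alpha_j$, an event of probability at most $1/J$.
\end{proof}

The row index measures the temperature. Fix a compact interval $I\subset(0,\infty)$, and let $\theta_\ell\in I$ minimize $|t(\theta)-\ell/K|$. For a reading at any $\beta\in I$,
\begin{equation}\label{eq:thermo}
\Ex\,|t(\theta_\ell)-t(\beta)|\le\Ex\,|\ell/K-t(\beta)|\le\frac1{2\sqrt K}.
\end{equation}
Since $t^{-1}$ is uniformly continuous on $t(I)$, it follows that $\Ex|\theta_\ell-\beta|\to0$ uniformly on $I$ as $K\to\infty$.

\subsection{Full RSB}

Let $R$ be any law on $[0,1]$, with tail $T(x)=R((x,1])$. We encode it by the row
\begin{equation}\label{eq:row}
y_j=\mathbf 1_{[0,a_j]},\qquad a_j=\inf\{x\ge0:\sqrt{T(x)}\le (j-1)/J\}.
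\end{equation}
The fraction of $j$ with $a_j>x$ is $\lceil J\sqrt{T(x)}\rceil/J$. Because $\langle y_j,y_{j'}\rangle=\min(a_j,a_{j'})$, the inner product of two random entries has a tail within $2/J$ of $T$.

Let $W$ denote the Wasserstein distance between laws on the line. It equals the $L^1$ distance between their tails.

\begin{lemma}\label{lem:path}
Let $(R_\beta)_{\beta\in I}$ be laws on $[0,1]$, and let row $\ell$ encode $R_{\theta_\ell}$. The limiting law $\widetilde R_\beta$ of $q/\mu(\beta)^2$ satisfies
\begin{equation}\label{eq:error}
W(\widetilde R_\beta,R_\beta)\le\frac5J+2\,\Ex\,W(R_{\theta_\ell},R_\beta),\qquad\beta\in I.
\end{equation}
If the negatives of its entries are appended to each row, the same bound holds for the distance from $\widetilde R_\beta$ to the symmetrization of $R_\beta$.
\end{lemma}

\begin{proof}
Let $T_\beta$ be the tail of $R_\beta$. For two independent readings, with rows $\ell$ and $\ell'$, the tail of $\langle Y,Y'\rangle$ is within $2/J$ of $\Ex\sqrt{T_{\theta_\ell}T_{\theta_{\ell'}}}$. A geometric mean lies between its two arguments, so
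\[
\big|\sqrt{T_{\theta_\ell}T_{\theta_{\ell'}}}-T_\beta\big|\le|T_{\theta_\ell}-T_\beta|+|T_{\theta_{\ell'}}-T_\beta|.
\]
Integrate over $[0,1]$, take the expectation, and add the error $3/J$ of Lemma~\ref{lem:table}. Appending the negatives multiplies $\langle Y,Y'\rangle$ by an independent fair sign, and symmetrization does not increase $W$.
\end{proof}

For a continuous family $R_\beta$, the right side of Eq.~(\ref{eq:error}) tends to zero uniformly on $I$ as $J,K\to\infty$.

\section{Density of States}

We next prove that Eq.~(\ref{eq:ceiling}) holds in every Ising system. For one pure state, it amounts to the familiar bound of the entropy by the sum of single-site entropies, followed by Jensen's inequality. The argument below counts configurations and needs no decomposition into pure states. It also applies at first-order transitions.

\begin{lemma}\label{lem:small}
Consider an Ising system with pressure $\phi$, and fix $\beta,c>0$. Let $F_N$ be sets of configurations, possibly depending on the disorder, with $|F_N|\le e^{N(s(\beta)-c)}$ for large $N$. Then $G_\beta(F_N)\to0$ in probability.
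\end{lemma}

\begin{proof}
For $b>\beta$, H\"older's inequality gives $G_\beta(F_N)\le|F_N|^{1-\beta/b}Z_N(b)^{\beta/b}/Z_N(\beta)$. Thus
\[
\frac1N\ln G_\beta(F_N)\le\Big(1-\frac\beta b\Big)\Big[s(\beta)-c-\phi_N(\beta)+\beta\,\frac{\phi_N(b)-\phi_N(\beta)}{b-\beta}\Big].
\]
For $b$ close enough to $\beta$, the bracket converges in probability to a negative number.
\end{proof}

We also use a standard Chernoff estimate. For a unit vector $e\in\mathbb R^N$ and $0<x<1$,
\begin{equation}\label{eq:chernoff}
\#\{\sigma:e\cdot\sigma\ge x\sqrt N\}\le\inf_{a>0}e^{-Nax}\prod_i2\cosh(a\sqrt N e_i)\le\inf_{a>0}\big(2e^{-ax}\cosh a\big)^N=e^{NS(x)}.
\end{equation}
The second step uses the concavity of $y\mapsto\ln\cosh\sqrt y$.

\begin{proposition}\label{prop:ceiling}
In an Ising system with pressure $\phi$, for every $\beta>0$ and $\eta>0$, the probability that $|q|>m(\beta)^2+\eta$ tends to zero.
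\end{proposition}

\begin{proof}
We may assume $m(\beta)<1$. Let $C$ be the Gibbs average of $\sigma\sigma^{\mathsf T}/N$, a positive semidefinite matrix of trace one. Let $\Pi$ project onto its eigenspaces with eigenvalue above $N^{-1/2}$. The rank of $\Pi$ is at most $\sqrt N$. The Gibbs mean square of $q-\Pi\sigma\cdot\Pi\sigma'/N$ is
\[
\operatorname{tr}\big[((1-\Pi)C)^2\big]\le N^{-1/2}.
\]
By the Cauchy--Schwarz inequality, it remains to show that $F_N=\{\sigma:|\Pi\sigma|\ge x\sqrt N\}$ has vanishing weight whenever $m(\beta)<x<1$.

Choose $\delta>0$ with $x'=(1-\delta)x>m(\beta)$. The unit sphere in the range of $\Pi$ has a $\delta$-net with at most $(3/\delta)^{\sqrt N}$ points. Each $\sigma\in F_N$ satisfies $e\cdot\sigma\ge x'\sqrt N$ for some $e$ in the net. Equation~(\ref{eq:chernoff}) gives $|F_N|\le(3/\delta)^{\sqrt N}e^{NS(x')}$. Since $S(x')<s(\beta)$, Lemma~\ref{lem:small} applies.
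\end{proof}

\section{Phase Transitions}

\subsection{Prescribed Free Energy and Overlaps}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii) implies (i). Proposition~\ref{prop:ceiling} and continuity at finite $N$ show that (i) implies (ii). Assume (ii). We build a model with finitely many patterns at each stage $n\geq2$, and then let $n$ grow slowly with $N$.

\emph{The potential.} On $I_n=[1/n,n]$, set
\begin{equation}\label{eq:mun}
\mu_n(\beta)=(n-1)\int_\beta^{\beta+1/n}m(b)\,db+\frac1n\tanh\frac\beta2 .
\end{equation}
This function is continuous and strictly increasing, with values in $(0,1)$. Extend it to a regular function by joining it linearly to $\tanh(\beta/2)$ at a sufficiently small and a sufficiently large $\beta$. Right-continuity of $m$ gives $\mu_n(\beta)\to m(\beta)$ for every $\beta$. By Eq.~(\ref{eq:phi}) and dominated convergence, $\phi^{\mu_n}\to\phi$ pointwise.

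\emph{The patterns.} Choose continuous families $P^n_\beta$ converging pointwise to $P_\beta$. Let $R^n_\beta$ be the law of $\min\{1,|q|/\mu_n(\beta)^2\}$ under $P^n_\beta$. It is continuous in $\beta$. After multiplication by $\mu_n(\beta)^2$, it becomes the law of $\min\{\mu_n(\beta)^2,|q|\}$. By Eq.~(\ref{eq:ceiling}), this converges to the law of $|q|$ under $P_\beta$.

Apply Lemma~\ref{lem:path} to $R^n$ on $I_n$, with the potential defined by $\mu_n$. In the symmetric case, append the negatives. Take $J$ and $K$ so large that the bound (\ref{eq:error}) is below $1/n$ on $I_n$.

\emph{The limit.} By Proposition~\ref{prop:finite}, we can choose $L$ (in model (b)) and then $N_n>N_{n-1}$ with the following property. For $N\ge N_n$, the finite-size pressure and overlap law of stage $n$ are within $1/n$ of their limits throughout $I_n$.

Stage $n$ has a number of patterns independent of $N$. In model (a), its energies $\epsilon_\alpha$ are at most $K$ and its mutual distances are proportional to $N$. After enlarging $N_n$, the conditions involving $\omega_N$ therefore hold for all $N\ge N_n$. Use stage $n$ for $N_n\le N<N_{n+1}$. Every $\beta$ lies in $I_n$ for large $n$, so this system has pressure $\phi$ and overlap distribution $P_\beta$ at every $\beta>0$.
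\end{proof}

\subsection{Transitions for Various Potentials}

A jump of $s$ is a first-order transition. Theorem~\ref{thm:main} therefore produces first-order transitions on any countable set of temperatures, even a dense one. The entropy jumps are limited only by the range $[0,\ln 2]$ of $s$, and the overlaps can be prescribed at the same time.

For the basic model of Ref.~\cite{SXN}, we obtain a classification with no restriction on the number of patterns.

\begin{corollary}\label{cor:linear}
Let $(P_\beta)$ be all supported in $[0,1]$ or all symmetric. It is the overlap family of $E(\sigma)=\min_\alpha d(\sigma,\xi^\alpha)$, for some sequence of pattern sets, if and only if it is of Baire class one and each $P_\beta$ is supported in $|q|\le\tanh^2(\beta/2)$.
\end{corollary}

\begin{proof}
For sufficiency, use $\mu_n=\tanh(\beta/2)$ and model (b) in the preceding proof.

For necessity, note that one spin flip changes $E$ by at most $1$. The conditional mean of a spin given all the others, and hence given any subset of them, is thus at most $\tanh(\beta/2)$ in absolute value. Reveal two replicas site by site. Each product $\sigma_i\sigma_i'$ has conditional mean at most $\tanh^2(\beta/2)$ in absolute value, and Azuma's inequality gives the bound on the support.
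\end{proof}

The models constructed in this corollary have the analytic pressure $\ln(1+e^{-\beta})$. Even so, they can pass through replica symmetric, $k$-RSB and full RSB phases in any order and at any chosen temperatures.

\section{Additional Variants}

\subsection{Many Replicas at Several Temperatures}

The law $P_\beta$ does not determine the joint law of many overlaps. To prescribe that law, fix a countable set $B\subset(0,\infty)$, such as the positive rationals. Call a list $(\beta_1,\dots,\beta_k)$ \emph{observed} if its entries are all equal or all belong to $B$.

A \emph{replica structure} $Q$ assigns to each observed list a law of $(q_{ij})_{i<j}$, with entries in $[-1,1]$, consistently under permutation and deletion of replicas. A system realizes $Q$ if its disorder-averaged overlap laws converge to these. Let $A_\beta$ be the resulting law of the infinite array with all replicas at $\beta$.

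Let $\mathcal C_k$ be the set of arrays $(\Ex\,\zeta_i\zeta_j)_{i<j}$, where $\zeta_1,\dots,\zeta_k$ are random signs. This is the cut polytope, whose defining inequalities are Bell inequalities \cite{DL,DPS}. The simplest is
\begin{equation}\label{eq:triangle}
\Gamma_{12}+\Gamma_{13}+\Gamma_{23}\ge-1 .
\end{equation}
Multiplying by independent signs shows that $\mathcal C_k$ is preserved by
\begin{equation}\label{eq:shrink}
\Gamma_{ij}\mapsto c_ic_j\Gamma_{ij},\qquad |c_i|\le1 .
\end{equation}

\begin{theorem}\label{thm:bell}
Let $\phi$ be admissible and let $Q$ be a replica structure. The following are equivalent.
\begin{enumerate}
\item[(i)] The pair $(\phi,Q)$ is realized by an eggbox system with at most $e^{o(N)}$ patterns. The patterns, their energies and the potential may be arbitrary and random.
\item[(ii)] The family $A_\beta$ is of Baire class one, and for every observed list, almost surely,
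\begin{equation}\label{eq:bell}
q_{ij}=m(\beta_i)m(\beta_j)\,\Gamma_{ij}\quad\text{for some }\Gamma\in\mathcal C_k .
\end{equation}
\item[(iii)] The pair $(\phi,Q)$ has sparse realizations with random patterns.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iii) implies (i).

\emph{(i) implies (ii).} The Baire property follows from continuity at finite $N$. For each $\sigma$, choose a minimizing label $\alpha(\sigma)$ in Eq.~(\ref{eq:egg}), and put $a(\sigma)=\sigma\cdot\xi^{\alpha(\sigma)}/N$. Divide the configurations into at most $M(N+1)$ classes according to $\alpha=\alpha(\sigma)$ and $d=d(\sigma,\xi^\alpha)$.

Every configuration at distance $d$ from $\xi^\alpha$ has energy at most $\epsilon_\alpha+V(d)$, with equality on the class. Hence $G_\beta(\sigma)\le\binom Nd^{-1}$ on the class. This is at most $N+1$ times the probability of $\sigma$ when each spin of $\xi^\alpha$ is flipped independently with probability $d/N$. For replicas $\sigma^i$, write $a_i=a(\sigma^i)$ and $\alpha_i=\alpha(\sigma^i)$. Hoeffding's inequality, summed over pairs of classes, gives
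\[
\Pr\Big(\Big|q_{ij}-a_ia_j\frac{\xi^{\alpha_i}\cdot\xi^{\alpha_j}}N\Big|>\eta\Big)\le2M^2(N+1)^4e^{-N\eta^2/2}\to0 .
\]
By Eq.~(\ref{eq:chernoff}), at most $2Me^{NS(x)}$ configurations have $|a(\sigma)|\ge x$. Lemma~\ref{lem:small} then gives $|a_i|\le m(\beta_i)+o(1)$ in probability. The array $\xi^{\alpha_i}\cdot\xi^{\alpha_j}/N$ lies in $\mathcal C_k$, as one sees by choosing a uniform site. By Eq.~(\ref{eq:shrink}), the distance from $(q_{ij})$ to the compact set (\ref{eq:bell}) tends to zero in probability.

\emph{(ii) implies (iii).} By Eq.~(\ref{eq:shrink}), we may take $\Gamma_{ij}=q_{ij}/[m(\beta_i)m(\beta_j)]$, with $0/0=0$. Call this the rescaled array, and let $\hat A_b$ be its law when all replicas are at $b$. Write $cA$ for an array law with all entries multiplied by $c$, so that $A_b=m(b)^2\hat A_b$. Let $D$ be the Wasserstein distance for the metric $\sum_{i<j}2^{-i-j}|q_{ij}-q'_{ij}|$. It is convex and metrizes weak convergence.

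\emph{Step 1: a grid.} Take $\mu_n$ from Eq.~(\ref{eq:mun}) and continuous families $A^n_\beta\to A_\beta$. Define
\[
g_{n,b}(\beta)=D\big(\mu_n(\beta)^2\hat A_b,\,A^n_\beta\big),\qquad e_n(\beta)=\inf_{b>0}g_{n,b}(\beta).
\]
Then $e_n(\beta)\le g_{n,\beta}(\beta)\to0$ for every $\beta$. Let finite sets $B_n\subset B\cap I_n$ increase to $B$ so slowly that $\delta_n=\max_{b\in B_n}g_{n,b}(b)\to0$, with $\delta_n=0$ for empty $B_n$.

For fixed $n$, the functions $g_{n,b}$, $b>0$, are equicontinuous on $I_n$. Divide $I_n$ by a finite grid containing $B_n$, so that each of them varies by at most $1/n$ on each cell. The same then holds for $e_n$. For each grid point $c$, choose $b(c)$ with
\[
g_{n,b(c)}(c)\le e_n(c)+\delta_n+1/n,
\]
taking $b(c)=c$ on $B_n$. If $\beta$ lies in a cell with endpoint $c$, then
\begin{equation}\label{eq:grid}
g_{n,b(c)}(\beta)\le e_n(\beta)+\delta_n+3/n .
\end{equation}

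\emph{Step 2: a random table.} For each grid point $c$, sample the rescaled array of $J$ replicas at $b(c)$. For the points of $B_n$, sample all $J|B_n|$ replicas jointly from $Q$. Any element of a cut polytope consists of the inner products of $\pm1$-valued functions on $[0,1]$. Each grid point thus receives a list of $J$ elements of $\mathcal X$.

Independently, draw one uniform switching point in each cell. Let $c(\beta)$ be the grid point that is not separated from $\beta$ by a switching point. Use the list of $c(\theta_\ell)$ as row $\ell$.

\emph{Step 3: readings.} For a reading at $\beta\in I_n$, the probability that $c(\theta_\ell)\ne c(\beta)$ is at most $\Ex|\theta_\ell-\beta|$ divided by the shortest cell length. This tends to zero uniformly as $K\to\infty$. Also, $k$ readings use distinct columns except with probability at most $k^2/J$.

Up to these errors, replica $i$ reads its own entry from the list of $c(\beta_i)$. If all $\beta_i\in B_n$, consistency of $Q$ shows that the inner products have the prescribed rescaled law. If all $\beta_i=\beta$, they follow a mixture of the laws $\hat A_{b(c)}$ for the two endpoints $c$ of the cell of $\beta$. By convexity and Eq.~(\ref{eq:grid}), this mixture, multiplied by $\mu_n(\beta)^2$, converges to $A_\beta$ as $n\to\infty$.

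\emph{Step 4: the limit.} Take $J$ and $K$ so that the errors of Step 3 and Lemma~\ref{lem:table} are below $1/n$ for all $k\le n$. Round the sampled arrays to finite $1/n$-nets of their polytopes, so that the table has finitely many possible values. Proposition~\ref{prop:finite} then holds uniformly over the disorder. Choose $L$ and $N_n$, and let $n$ grow with $N$, as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Ultrametric Systems and a Counterexample}

Call $Q$ \emph{ultrametric} if, for each observed list, almost surely $q_{ij}=\kappa_i\kappa_jp_{ij}$ for some signs $\kappa_i$ and numbers $p_{ij}\ge0$ with $p_{ij}\ge\min(p_{il},p_{lj})$ for distinct $i,j,l$.

\begin{corollary}\label{cor:ultra}
If an Ising system has pressure $\phi$ and an ultrametric replica structure $Q$, then $(\phi,Q)$ has sparse realizations.
\end{corollary}

\begin{proof}
Only Eq.~(\ref{eq:bell}) needs checking. Write $m_i=m(\beta_i)$. We claim that $p_{ij}\le\min(m_i^2,m_j^2)$. At equal temperatures this is Proposition~\ref{prop:ceiling}. Otherwise take replica $0$ at $\beta'$ and replicas $1,\dots,n$ at $\beta$. By ultrametricity and the equal-temperature case, the events $p_{0i}>m(\beta)^2$ are almost surely disjoint. Their common probability is at most $1/n$ for every $n$, so it is zero.

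There is therefore a tree with its root at height $0$ and replica $i$ at height $m_i^2$, in which the paths to $i$ and $j$ separate at height $p_{ij}$. We propagate a sign from the root, as in the hierarchical patterns of Ref.~\cite{PV}. On each segment from height $x$ to $x'>x$, multiply by an independent sign with mean $\sqrt{x/x'}$. The signs $\zeta_i$ reached at the replicas satisfy $m_im_j\,\Ex\zeta_i\zeta_j=p_{ij}$. The signs $\kappa_i\zeta_i$ then give Eq.~(\ref{eq:bell}).
\end{proof}

Consider the Sherrington--Kirkpatrick model in any fixed external field. Its pressure exists and is given by the Parisi formula \cite{Talagrand}. Aronow and Lopatto \cite{ALoverlap} proved that, at every temperature, its disorder-averaged overlap array converges to that of the Ruelle cascade \cite{Ruelle} of the Parisi measure. At zero field, the array is multiplied by independent fair signs $\kappa_i\kappa_j$. These arrays are ultrametric. By Corollary~\ref{cor:ultra} with $B=\emptyset$, one eggbox system with degenerate minima has the Parisi free energy, up to the origin of energy, and the full cascade statistics at every temperature.

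The Bell condition can fail, however, even for two-replica data. This shows that Theorem~\ref{thm:main} does not extend to all signed distributions.

\begin{proposition}\label{prop:counter}
There is an Ising system, with pressure $\phi$ and overlap distributions $P_\beta$, such that no eggbox system with $e^{o(N)}$ patterns and pressure $\phi$ reproduces $P_\beta$ at any $\beta>0$.
\end{proposition}

\begin{proof}
Divide the sites into three equal blocks, leaving at most two spins free. Let $g^1,g^2,g^3$ take the block values $(1,-1,0)$, $(0,1,-1)$ and $(-1,0,1)$. Set
\[
H_N(\sigma)=\tfrac23N-\max_a\,g^a\cdot\sigma,\qquad\tau=\tanh\beta .
\]
Under the product measure proportional to $e^{\beta g^a\cdot\sigma}$, we have $g^a\cdot\sigma/N\to2\tau/3$ and $g^b\cdot\sigma/N\to-\tau/3$ for $b\ne a$. As in Proposition~\ref{prop:finite}, $G_\beta$ approaches the equal mixture of these three measures. The pressure is that of any one of them. Hence
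\[
P_\beta=\tfrac13\delta_{2\tau^2/3}+\tfrac23\delta_{-\tau^2/3},\qquad s(\beta)=\tfrac23S(\tau)+\tfrac13\ln2>S(\tau).
\]
In particular, $m(\beta)<\tau$.

Take five replicas of any system with this overlap distribution. The expected number of pairs with overlap near $-\tau^2/3$ tends to $20/3$. A triangle-free graph on five vertices has at most six edges. So, with probability bounded away from zero, some three replicas have overlaps summing to $-\tau^2+o(1)$. In an eggbox system with $e^{o(N)}$ patterns and pressure $\phi$, the first part of the proof of Theorem~\ref{thm:bell} and Eq.~(\ref{eq:triangle}) bound this sum below by $-m(\beta)^2-o(1)$. This is a contradiction.
\end{proof}

\subsection{The Number of Patterns}

At one temperature, a single row (\ref{eq:row}) reaches accuracy $\eta$ with $O(1/\eta)$ patterns. An interval of temperatures is far more expensive.

Let $V(d)=d$ and $I=[\beta_-,\beta_+]$ with $0<\beta_-<\beta_+$. Given laws $R_\beta$ on $[0,1]$, let $M(\eta)$ be the least number of patterns in a model of type (a), with any real $\epsilon_\alpha$, such that $W(\widetilde R_\beta,R_\beta)\le\eta$ throughout $I$. As before, $\widetilde R_\beta$ is the limiting law of $q/\tanh^2(\beta/2)$.

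\begin{theorem}\label{thm:cost}
If $\beta\mapsto R_\beta$ is Lipschitz in $W$, then $\ln M(\eta)=O(\eta^{-2})$ as $\eta\to0$. If $R_\beta$ is the point mass at $(\beta-\beta_-)/(\beta_+-\beta_-)$, then
\[
\ln M(\eta)\ge\frac{\lfloor1/(8\eta)\rfloor^2}{4\ln(\beta_+/\beta_-)} .
\]
\end{theorem}

\begin{proof}
The inverse of $t(\beta)=1/(1+e^\beta)$ is Lipschitz on $t(I)$. Equations~(\ref{eq:thermo}) and (\ref{eq:error}) bound the error by $5/J+O(K^{-1/2})$. Since $M=J2^K$, the upper bound follows.

For the lower bound, assume $p=\lfloor1/(8\eta)\rfloor\ge1$, and divide $I$ into $p$ equal parts at $\beta_0<\dots<\beta_p$. By Markov's inequality, $\widetilde R_{\beta_j}$ gives mass at least $3/4$ to the open interval of radius $4\eta$ about its target. These intervals are disjoint. Consecutive laws are therefore at total variation distance at least $1/2$.

Each law is the image of $w(\beta_j)\otimes w(\beta_j)$ under the same map $(\alpha,\gamma)\mapsto\Gamma_{\alpha\gamma}$. It follows that $\|w(\beta_j)-w(\beta_{j-1})\|_1\ge1/2$.

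Let $\bar\epsilon$ and $\Delta^2$ be the mean and variance of $\epsilon_\alpha$ under $w(\beta)$. Then $w_\alpha'=-w_\alpha(\epsilon_\alpha-\bar\epsilon)$, so $\|w'\|_1\le\Delta$. The Shannon entropy of $w$ lies in $[0,\ln M]$ and has derivative $-\beta\Delta^2$. By the Cauchy--Schwarz inequality,
\[
\frac p2\le\int_I\Delta\,d\beta\le\Big(\int_I\beta\Delta^2\,d\beta\Big)^{1/2}\Big(\int_I\frac{d\beta}\beta\Big)^{1/2}\le\sqrt{\ln M\,\ln(\beta_+/\beta_-)} .\qedhere
\]
\end{proof}

\section{Conclusion and Discussion}

For nonnegative or symmetric overlaps, the only relation between the free energy and $P_\beta$ that holds in all Ising systems is $s\le S(\sqrt{q_{\max}})$. The Eggbox Ising model attains everything this relation allows. Its potential sets the free energy and the overlap scale, while its patterns set the shape of the distribution at each temperature. For many replicas, Bell inequalities mark the exact limit of what subexponentially many patterns can do.

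Several questions remain open. We have not classified the signed, asymmetric overlap distributions of general Ising systems, and Proposition~\ref{prop:counter} shows that the answer differs from the one for sparse eggbox models. Joint laws at unequal temperatures are prescribed only on a countable set. The lower bound of Theorem~\ref{thm:cost} is proved only for patterns at macroscopic distances. Finally, the eggbox energy is nonlocal, so our constructions do not decide what short-range interactions can realize.

\subsection{Relation to Other Models}

$\bullet$ The {\it original Eggbox Ising model} \cite{SXN}. The energy (\ref{eq:egg}), the single-pattern equilibrium condition, the thermal self-overlap and the aim of designing $P(q)$ all come from that work. Our additions are the joint control of free energy and overlaps at all temperatures, the matching necessary conditions, and the count of patterns.

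$\bullet$ {\it Generalized random energy and mixed $p$-spin models.} Hierarchical random energies give a wide range of overlap laws \cite{Derrida,BK}. Aronow and Lopatto \cite{ALdepth} construct, for every $k$, mixed even $p$-spin Ising models whose Parisi measure is exactly $k$-RSB. In these models one covariance function determines both the free energy and the whole temperature dependence of the overlaps.

$\bullet$ {\it Driven mean-field models.} Guislain and Bertin \cite{GB} tailor a broad class of continuous overlap distributions without disorder. Their states are out of equilibrium, and their overlap is a product of two independent magnetizations.

$\bullet$ {\it Flexibility of the pressure.} Kucherenko and Quas \cite{KQ} realize prescribed convex pressure functions by continuous potentials on symbolic systems; see also Ref.~\cite{HLT}. Theorem~\ref{thm:main} is a result of the same kind for the pressure together with the overlaps. Christensen and Vaes \cite{CV} use ratios of exponential sums to prescribe functions of $\beta$ in the study of KMS states, an idea close to our Bernstein weights.

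$\bullet$ {\it Random-entropy and random-subcube models} \cite{KM,MZ}. There, valleys with different energies and entropies exchange dominance as the temperature changes. The landscape of Ref.~\cite{MZ} is also built from Hamming distances. Our tables use the same mechanism, with the crossings placed by design.

$\bullet$ {\it Cooling schedules.} In adaptive simulated annealing, the number of temperatures needed grows roughly as the square root of the logarithm of the number of states \cite{SVV}. The lower bound in Theorem~\ref{thm:cost} applies this principle in reverse, to the weights of the patterns.

\end{document}
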